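# A short proof of the analytic globalization theorem by descent through K-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimperlein, Krötz and Schlichtkrull proved that every Harish-Chandra module $V$ has a unique $\mathcal A(G)$-tempered analytic globalization, and that it equals $\Pi(\mathcal A(G))V$. We give a direct proof that does not use the Casselman–Wallach theorem or any estimate for principal series. The main point is that the Lie algebra moves a definite portion of every vector of high $K$-type into lower $K$-types. The Casselman–Wallach comparison of norms and Schmid's minimal globalization theorem follow as by-products.

## 1. The theorem

### Definitions

Let $G$ be a real reductive group [W1, §2.1], not necessarily linear, with maximal compact subgroup $K$. Let $|g|$ be the Riemannian distance from $K$ to $gK$ in $G/K$, and put $G_R=\{g:|g|\le R\}$. Let $\mathcal R(G)$ be the Fréchet space of continuous functions with $\sup_g|f(g)|e^{N|g|}<\infty$ for all $N$, with the left regular action $L$. This is the space of [GKS], since $|g|$ differs from a left invariant Riemannian distance by a bounded amount.

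A *representation* is a jointly continuous linear action $\pi$ of $G$ on a Hausdorff locally convex space $E$, not necessarily complete. Let $D_a\subset\mathfrak g_{\mathbb C}$ be the open ball of radius $a$. Let $E(a)$ be the space of $v\in E$ for which $X\mapsto\pi(\exp X)v$ extends to a holomorphic map $\gamma_v:D_a\to E$. It carries the topology of compact convergence of $\gamma_v$, and is Fréchet if $E$ is. As in [GKS, (3.2)], put
$$E^\omega=\varinjlim_{a\to0}E(a),\qquad \mathcal A(G)=\mathcal R(G)^\omega .$$

The representation is *analytic* if $E=E^\omega$ topologically. It is *$\mathcal A(G)$-tempered* if the integrals
$$\Pi(f)v=\int_G f(g)\pi(g)v\,dg$$
converge in $E$ and define a jointly continuous algebra action $\mathcal A(G)\times E\to E$. Here $\int_G$ means $\lim_{R\to\infty}\int_{G_R}$; see the remark in §6. An *$F$-representation* is a Fréchet representation whose topology is defined by seminorms for each of which the action is continuous. Banach representations are examples.

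A *Harish-Chandra module* is a finitely generated admissible $(\mathfrak g,K)$-module $V$. A *globalization* of $V$ is a representation whose $K$-finite vectors are dense and form the module $V$.

**Theorem** ([GKS, Theorems 1.1 and 5.7], [GKS′]). *Let $V$ be a Harish-Chandra module with $\mathcal U(\mathfrak g)$-generators $v_1,\dots,v_d$.*

1. *$V$ has an analytic $\mathcal A(G)$-tempered globalization $V^{\min}$.*
2. *If $E$ is an $\mathcal A(G)$-tempered globalization or an $F$-globalization of $V$, then the identity of $V$ extends to an isomorphism of representations $V^{\min}\simeq E^\omega$. In particular, the globalization in (1) is unique.*
3. *$V^{\min}=\Pi(\mathcal A(G))V$, and $(f_j)\mapsto\sum_j\Pi(f_j)v_j$ is a topological quotient map $\mathcal A(G)^d\to V^{\min}$.*

### Previous proofs

The proof in [GKS], corrected in [GKS′], starts with spherical principal series. For these it uses lower bounds of Bernstein and Krötz [BK] and the description of analytic vectors by the Laplacian [GKL]. It then passes to tensor products and subquotients, applies the Casselman–Wallach theorem, and inducts on the length of $V$. It identifies topologies by the open mapping theorem for webbed spaces.

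The related identity $E^\omega=\Pi(C_c^\infty(G))V$ for Banach globalizations was stated by Schmid [S] and by Kashiwara and Schmid [KS]. The most elementary proof I know is that of Gimperlein, Krötz, Kuit and Schlichtkrull [GKKS]. It also uses the Casselman–Wallach theorem, together with Kostant's results on spherical principal series, Helgason's Paley–Wiener theorem, and estimates for Gamma factors.

The Casselman–Wallach theorem [C], [W2, Ch. 11] is itself substantial. Its simplified proof in [BK] uses the Langlands classification and a separate argument for discrete series.

### What is new

Section 3 replaces this machinery by an elementary comparison of Hermitian norms on $V$. The proof uses the Nullstellensatz, one double commutator, and a maximum in a finite-dimensional space. To my knowledge this argument is new. It treats all Harish-Chandra modules at once, and no open mapping theorem is needed afterwards.

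Besides basic structure theory, we use two standard facts, both also used in [GKS].

* **(F1)** $V$ has a Banach globalization [W1, 4.2.4]. Its $K$-finite dual $\tilde V$ is a Harish-Chandra module [W1, §4.3].
* **(F2)** In any globalization $E$, the $K$-type projections $E\to V$ are continuous and separate points. Hence $\tilde V\subset E'$, and $E$ embeds in the algebraic dual $\tilde V^*$. For $v\in V$ and $\xi\in\tilde V$, the function $\xi(\pi(g)v)$ is real analytic, and therefore independent of $E$ (see [C]).

Norms built from matrix coefficients, and the duality between lower bounds and generation by convolution, are ideas from [BK]. The quotient description of $V^{\min}$, Lemma 7(a,b), the last step of Lemma 8, and the joint continuity argument in §6 follow [GKS, GKS′]. All of these are proved here.

## 2. Notation and a Hilbert norm

Assume $V\ne0$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$. Fix a symmetric form $B$, invariant under $G$ and $\theta$, which is the Killing form on $[\mathfrak g,\mathfrak g]$ and makes $|X|^2=-B(X,\theta X)$ positive definite. Use it for the metric on $G/K$.

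The function $|g|$ is subadditive, symmetric and $K$-bi-invariant, and $|\exp X|\le|X|$. The function $e^{-N|g|}$ is integrable for large $N$. Operator norms in a Banach representation are at most $Ce^{C|g|}$.

Choose orthonormal bases $Y_i$ of $\mathfrak k$ and $X_j$ of $\mathfrak p$. Let $\mathcal U_\ell$ be the standard filtration of $\mathcal U(\mathfrak g_{\mathbb C})$, and put
$$\mathcal Z=\mathcal U(\mathfrak g_{\mathbb C})^G,\qquad \Omega=-\sum_iY_i^2 .$$
The Casimir element $\Omega+\sum_jX_j^2$ lies in $\mathcal Z$.

For $\lambda\ge0$, let $V_\lambda$ be the $\lambda^2$-eigenspace of $\Omega$. The space $V_{\le t}=\bigoplus_{\lambda\le t}V_\lambda$ is finite-dimensional. Write $P_{\le t}$ and $P_n$ for the projections onto the $K$-types with $\lambda\le t$ and with $n\le\lambda<n+1$, respectively. They are given by integration against $K$-finite functions on $K$. They commute with continuous $K$-maps and are orthogonal for every $K$-invariant inner product.

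Call a Hermitian norm $q$ on $V$, with inner product $q(\cdot,\cdot)$, **$N$-skew** if it is $K$-invariant and
$$|q(Xv,w)+q(v,Xw)|\le N\,q(v)q(w)\qquad(X\in\mathfrak g,\ |X|\le1).\tag{1}$$

To construct such norms, let $\xi_1,\dots,\xi_l$ generate $\tilde V$. For $v$ in a Banach globalization $F$, put
$$m_v(g)=\big(\xi_i(\pi(g)v)\big)_{i}\in\mathbb C^l,\qquad q_N(v)^2=\int_G|m_v(g)|^2e^{-N|g|}\,dg .$$
For large $N$, this is a continuous seminorm on $F$. It is a norm on $V$: if $m_v$ vanishes near $1$, differentiation gives $\xi_i(uv)=0$ for all $u\in\mathcal U(\mathfrak g)$, so $v=0$. Since $G$ is unimodular,
$$q_N(\pi(x)v)^2\le e^{N|x|}q_N(v)^2.\tag{2}$$
Differentiating (2) along $x=\exp sX$ gives (1) for $w=v$. The form on the left of (1) is Hermitian, so (1) follows in general. Thus $q_N$ is $N$-skew.

Call a Hilbert globalization $H$ **adapted** if $\|\pi(g)\|^2\le e^{M|g|}$ for some $M\ge1$ and every $z\in\mathcal Z$ acts boundedly on $(V,\|\cdot\|)$. Its norm is then $M$-skew, by the same differentiation. Its dual $H'$ is an adapted globalization of $\tilde V$.

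Adapted globalizations exist. Take the $\xi_i$ to be a basis of a generating subspace $\tilde V_{\le t}$. This subspace is $\mathcal Z$-stable, so for $z\in\mathcal Z$ the function $m_{zv}$ is a constant matrix times $m_v$. By (2), the Hausdorff completion of $(F,q_M)$ is adapted for large $M$.

**Fix an adapted globalization $H$, with norm $\|\cdot\|$.** Constants $C,c>0$ may depend on $H$ and may change from line to line.

## 3. Descent through K-types

**Lemma 1.** *We have $\mathfrak gV_\lambda\subset\bigoplus_{|\mu-\lambda|\le C}V_\mu$. For $u\in\mathcal U_\ell$,*
$$\|uv\|\le C_u\,t^\ell\|v\|\qquad(v\in V_{\le t},\ t\ge1).$$

*Proof.* On the unitary $K$-module $\mathfrak g_{\mathbb C}\otimes V_\lambda$, the triangle inequality shows that $\langle\Omega y,y\rangle^{1/2}=(\sum_i\|Y_iy\|^2)^{1/2}$ differs from $\lambda\|y\|$ by at most $C\|y\|$. The action map $\mathfrak g_{\mathbb C}\otimes V_\lambda\to V$ is a $K$-map, which proves the first claim.

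For a unit vector $v\in V_{\le t}$ we have $\|Y_iv\|\le t$. By (1) and the boundedness of the Casimir element,
$$\sum_j\|X_jv\|^2\le C+t^2+M\sum_j\|X_jv\| .$$
Hence $\|X_jv\|\le Ct$. Now induct on $\ell$, using the first claim. ∎

The next lemma is an operator version of the fact that a normal nilpotent matrix is zero.

**Lemma 2.** *There is $c>0$ such that, for all large $\lambda$ and all unit vectors $v\in V_\lambda$, some $j$ satisfies $\|[\Omega,X_j]v\|\ge c\lambda^2$.*

*Proof.* Use $B$ to regard symbols as polynomials in $Z=Z_{\mathfrak k}+Z_{\mathfrak p}\in\mathfrak g_{\mathbb C}$. The degree two symbols of $\Omega$ and $[\Omega,X_j]$ are
$$\omega(Z)=B(Z_{\mathfrak k},Z_{\mathfrak k}),\qquad \sigma_j(Z)=-2B(X_j,[Z_{\mathfrak k},Z_{\mathfrak p}]).$$

Suppose that $Z$ is a zero of all $\sigma_j$ and of all homogeneous $G$-invariant polynomials of positive degree. Then $\operatorname{ad}Z$ is nilpotent. The central component of $Z$ vanishes, because $G$ acts on the centre through a finite group. Also $[Z_{\mathfrak k},Z_{\mathfrak p}]=0$, so $Z$ commutes with $\theta Z$. Therefore $2Z_{\mathfrak k}=Z+\theta Z$ is ad-nilpotent, and $\omega(Z)=\operatorname{tr}(\operatorname{ad}Z_{\mathfrak k})^2=0$.

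By the Nullstellensatz, some power $\omega^\ell$ lies in the ideal generated by the $\sigma_j$ and these invariants. Take the homogeneous part of degree $2\ell$ of such a relation, and lift each factor by symmetrization. This gives
$$\Omega^\ell=\sum_ju_j[\Omega,X_j]+\sum_iu_i'z_i+u'',$$
with $u_j\in\mathcal U_{2\ell-2}$, $z_i\in\mathcal Z$ and $u_i',u''\in\mathcal U_{2\ell-1}$.

Apply this to $v$. The $z_i$ are bounded and preserve $V_\lambda$, so Lemma 1 gives
$$\lambda^{2\ell}\le C\lambda^{2\ell-2}\sum_j\|[\Omega,X_j]v\|+C\lambda^{2\ell-1}.$$
For large $\lambda$ the last term can be absorbed on the left. ∎

So some $X_j$ moves a definite portion of $v$ to other eigenvalues. A double commutator shows that the upward and downward movements balance.

**Lemma 3 (descent).** *There are $\delta\in(0,1)$ and $\lambda_0\ge1$ such that, for every $\lambda\ge\lambda_0$ and every unit vector $v\in V_\lambda$, some $X\in\{X_j\}$ satisfies*
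$$\|P_{\le\lambda-\delta}Xv\|\ge\delta\lambda .$$

*Proof.* Take $X$ from Lemma 2 and put $D=\Omega-\lambda^2$. Then $D$ is symmetric and $Dv=0$, so
$$DXv=[\Omega,X]v,\qquad 2\langle XDXv,v\rangle=\langle[X,[\Omega,X]]v,v\rangle .$$
Both commutators lie in $\mathcal U_2$. Hence (1) and Lemma 1 give
$$|\langle DXv,Xv\rangle|\le|\langle XDXv,v\rangle|+M\|DXv\|\le C\lambda^2.\tag{3}$$

Write $Xv=\sum_\mu w_\mu$ with $0\ne w_\mu\in V_\mu$. Put $a_\mu=\|w_\mu\|^2/\lambda^2$ and $x_\mu=(\mu^2-\lambda^2)/\lambda$. Lemma 1, Lemma 2 and (3) say that, for a fixed $C$,
$$|x_\mu|\le C,\qquad\sum a_\mu\le C,\qquad\sum x_\mu^2a_\mu\ge c^2,\qquad\Big|\sum x_\mu a_\mu\Big|\le C/\lambda .$$
Thus $\sum|x_\mu|a_\mu\ge c^2/C$. For large $\lambda$, the last inequality then gives
$$\sum_{\mu<\lambda}|x_\mu|a_\mu\ge \frac{c^2}{3C}.$$
The terms with $\lambda-\delta<\mu<\lambda$ have $|x_\mu|\le2\delta$, so they contribute at most $2C\delta$. Consequently
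$$C\sum_{\mu\le\lambda-\delta}a_\mu\ge\frac{c^2}{3C}-2C\delta\ge C\delta^2$$
for a sufficiently small fixed $\delta$. ∎

**Proposition 4 (comparison).** *There are $t_0,A>0$, depending only on $H$, with the following property. Let $q$ be any $N$-skew norm on $V$ with $N\ge M$, and put*
$$\rho(t)=\max_{0\ne v\in V_{\le t}}\frac{\|v\|}{q(v)} .$$
*Then*
$$\rho(t)\le\rho(t_0)\,e^{\varepsilon t}\varepsilon^{-AN}\qquad(t\ge t_0,\ 0<\varepsilon\le\tfrac12).$$

*Proof.* Choose an integer $j_0$ such that $t_0=j_0\delta\ge\lambda_0$ and $V_{\le t_0}\ne0$. Put $\rho_j=\rho(j\delta)$ and $\nu=N/\delta^2$. We claim that
$$\rho_{j+1}\le(1+\nu/j)\,\rho_j\qquad(j\ge j_0).\tag{4}$$

Rescale $q$ so that $\rho_{j+1}=1$. The spaces $V_\lambda$ are orthogonal for both norms, so the maximum is attained at some $v\in V_\lambda$ with $\lambda\le(j+1)\delta$ and $\|v\|=q(v)=1$. If $\lambda\le j\delta$, then (4) is trivial. Assume $\lambda>j\delta$.

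The form $q(\cdot,\cdot)-\langle\cdot,\cdot\rangle$ is nonnegative on $V_\lambda$ and vanishes at $(v,v)$. By Cauchy–Schwarz and the orthogonality of the eigenspaces,
$$q(v,y)=\langle v,y\rangle\qquad\text{for all }y\in V.\tag{5}$$

Take $X$ from Lemma 3 and put $w=P_{\le\lambda-\delta}Xv$. Then $w\in V_{\le j\delta}$ and $\|w\|\ge\delta^2j$. The projection is orthogonal for both norms. Using (5) with $y=Xw$, and then (1), we get
$$\begin{aligned}
q(w)^2-\|w\|^2&=q(Xv,w)-\langle Xv,w\rangle\\
&=\big[q(Xv,w)+q(v,Xw)\big]-\big[\langle Xv,w\rangle+\langle v,Xw\rangle\big]\\
&\le N\big(q(w)+\|w\|\big).
\end{aligned}$$
Hence $q(w)\le\|w\|+N\le(1+\nu/j)\|w\|$. This proves (4).

With $J=\lfloor t/\delta\rfloor$, iteration gives $\rho(t)\le\rho(t_0)\prod_{j=1}^J(1+\nu/j)$. The product is the coefficient of $x^J$ in $(1-x)^{-\nu-1}$, a series with positive coefficients. Taking $x=e^{-\varepsilon\delta}$ bounds it by
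$$e^{\varepsilon t}(1-e^{-\varepsilon\delta})^{-\nu-1}\le e^{\varepsilon t}\Big(\frac2{\varepsilon\delta}\Big)^{\nu+1}\le e^{\varepsilon t}\varepsilon^{-AN},$$
where $A$ depends only on $\delta$. ∎

## 4. Matrix coefficients on a fixed ball

Proposition 4 is uniform in $N$. We now let $N$ grow with $t$, as one does with Carleman weights.

**Proposition 5.** *Define $m_v$ using any finite generating set of $\tilde V$. For every $r>0$ there are $R$ and $C_r$ such that*
$$\|v\|\le C_r\,e^{rt}\|m_v\|_{L^2(G_R)}\qquad(v\in V_{\le t},\ t\ge0).$$
*As $r\to0$, one can take $R=O(\log(1/r))$.*

*Proof.* We may assume $t\ge t_0$. Fix $N_0\ge M$ such that $q_{N_0}$ is continuous on $H$, and let $N\ge N_0$. On the finite-dimensional space $V_{\le t_0}$ we have
$$\|v\|\le C\|m_v\|_{L^2(G_1)}\le Ce^{N/2}q_N(v).$$
Put $R=3+2A\log(1/\varepsilon)$. For $v\in V_{\le t}$, Proposition 4 gives
$$\|v\|\le Ce^{\varepsilon t}e^{N/2}\varepsilon^{-AN}q_N(v)=Ce^{\varepsilon t-N}e^{NR/2}q_N(v).$$
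Splitting the integral for $q_N$ at $|g|=R$ gives
$$q_N(v)\le\|m_v\|_{L^2(G_R)}+Ce^{-(N-N_0)R/2}\|v\| .$$
Therefore, with $C$ independent of $N$, $t$ and $\varepsilon$,
$$\|v\|\le Ce^{\varepsilon t-N}\Big(e^{NR/2}\|m_v\|_{L^2(G_R)}+e^{N_0R/2}\|v\|\Big).$$

Choose $N_1\ge N_0$ with $Ce^{-N_1+N_0R/2}\le\frac12$, and take $N=\varepsilon t+N_1$. The last term is absorbed, leaving
$$\|v\|\le C_\varepsilon\, e^{\varepsilon Rt/2}\|m_v\|_{L^2(G_R)}.$$
For small $r$, the choice $\varepsilon=r^2$ gives $\varepsilon R/2\le r$. The assertion for larger $r$ follows. ∎

Define Banach spaces and their inductive limit by
$$H_r=\Big\{v\in H:\ \|v\|_r:=\sum_{n\ge0}e^{rn}\|P_nv\|<\infty\Big\},\qquad\mathcal V=\varinjlim_{r\to0}H_r .$$
The space $V$ is dense in each $H_r$.

**Corollary 6.** *For every $r>0$ there are $R$ and a bounded linear map $S:H_r\to L^2(G_R)^d$ such that*
$$v=\sum_j\Pi((Sv)_j)\,v_j\qquad(v\in H_r).$$
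*As $r\to0$, one can take $R=O(\log(1/r))$.*

*Proof.* Apply Proposition 5 to the adapted globalization $H'$ of $\tilde V$, with the generators $v_j$ of $V$. Since $G_R=G_R^{-1}$, it gives
$$\|\xi\|\le Ce^{rn}\Big(\sum_j\int_{G_R}|\xi(\pi(g)v_j)|^2dg\Big)^{1/2}\qquad(\xi\in P_n\tilde V).$$

Define $\Psi:L^2(G_R)^d\to H$ by $\Psi(\phi)=\sum_j\Pi(\phi_j)v_j$. The inequality says that the transpose of $P_n\Psi:L^2(G_R)^d\to P_nV$ is bounded below by $C^{-1}e^{-rn}$. These are Hilbert spaces, so $P_n\Psi$ has a linear right inverse $S_n$ of norm at most $Ce^{rn}$.

The map $\Psi$ is equivariant for left translation by $K$, so $\Psi P_n=P_n\Psi$. Take $S=\sum_nP_nS_nP_n$. ∎

## 5. Two lemmas on analytic vectors

By definition, the inclusion $E^\omega\to E$ is continuous, and a continuous intertwiner $E\to F$ maps each $E(a)$ continuously into $F(a)$. In particular, $\mathcal A(G)$ is a subalgebra of $\mathcal R(G)$, since right convolutions are intertwiners.

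**Lemma 7.** *Let $E$ be a representation and let $a>0$.*

*(a) For compact $Q\subset G$ there is $b>0$ such that the action $Q\times E(a)\to E(b)$ is continuous.*

*(b) $E^\omega$ is an analytic representation.*

*(c) There is $r=r(a)>0$ such that every continuous $K$-map $T$ from $E$ to a unitary representation of $K$ satisfies*
$$\|P_nTv\|\le e^{2-3rn}\sup_{|Z|\le a/2}\|T\gamma_v(Z)\|\qquad(v\in E(a),\ n\ge0).$$

*Proof.* (a) This follows from the formula $\gamma_{\pi(g)v}(Z)=\pi(g)\gamma_v(\operatorname{Ad}(g)^{-1}Z)$. For small $b$, its right side is jointly continuous on $Q\times E(a)\times D_b$.

(b) By (a), the orbit maps in $E^\omega$ are continuous. If $p$ is a continuous seminorm on $E^\omega$ and $Q$ is compact, then $\sup_{g\in Q}p(\pi(g)\,\cdot)$ is continuous on each $E(a)$, hence on $E^\omega$. So the action on $E^\omega$ is jointly continuous.

Let $\star$ be the Campbell–Hausdorff product near $0\in\mathfrak g_{\mathbb C}$. For $v\in E(a)$ and small $b=b(a)$, the map $(Z,W)\mapsto\gamma_v(W\star Z)$ is holomorphic on $D_b\times D_b$. For real $W$ it equals $\pi(\exp W)\gamma_v(Z)$, by analytic continuation in $Z$. Thus $\gamma_v$ is a holomorphic map $D_b\to E(b)$, and it depends continuously on $v$. Hence $E(a)\subset(E^\omega)(b)$ continuously, which proves (b).

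(c) For $\ell\ge1$, we have
$$Y_{i_1}\cdots Y_{i_{2\ell}}v=\partial_{z_1}\cdots\partial_{z_{2\ell}}\,\gamma_v(z_1Y_{i_1}\star\cdots\star z_{2\ell}Y_{i_{2\ell}})\big|_{z=0}.$$
Since $|Z\star W|\le|Z|+2|W|$ near $0$, the argument of $\gamma_v$ stays in $D_{a/2}$ when all $|z_i|\le b/\ell$, for a small $b=b(a)$. Cauchy's estimate gives, for $n\ge1$ and some $C=C(a)$,
$$\|P_nTv\|\le n^{-2\ell}\|T\Omega^\ell v\|\le(C\ell/n)^{2\ell}\sup_{|Z|\le a/2}\|T\gamma_v(Z)\| .$$
Take $\ell=\lfloor n/(eC)\rfloor$ and $3r=2/(eC)$. When this $\ell$ is zero, the assertion is trivial. ∎

**Lemma 8.** *For every $v\in V$ there is $h\in\mathcal A(G)$ with $\Pi(h)v=v$ in $H$.*

*Proof.* Choose a homomorphism $\iota$ from $G$ to real matrices of determinant one, with injective differential, such that $\iota(K)$ is orthogonal and $d\iota(\mathfrak p)$ is symmetric. Put $\psi(g)=\operatorname{tr}(\iota(g)^{\mathsf T}\iota(g))$. For $k\in K$ and $X\in\mathfrak p$ we have $\psi(k\exp X)=\operatorname{tr}e^{2d\iota(X)}$. Hence $\psi(g)\ge e^{c|g|}$, and $\psi$ attains its minimum exactly on $K$.

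Let $\kappa:G\to K$ be the projection onto the first factor of an Iwasawa decomposition. Choose $t$ with $v\in V_{\le t}$, and let $\chi$ be the $K$-finite function on $K$ that defines $P_{\le t}$. For $s>0$, put
$$f_s(g)=c_s\,\chi(\kappa(g))\,e^{-s\psi(g)},\qquad c_s^{-1}=\int_Ge^{-s\psi}\,dg .$$

We check that $f_s\in\mathcal A(G)$. We have $\kappa(xg)=\kappa(x\kappa(g))$. By compactness of $K$, the function $Z\mapsto\chi(\kappa(\exp(-Z)g))$ therefore extends holomorphically to some $D_a$, with $a$ and a bound independent of $g$. Also
$$\psi(\exp(-Z)g)=\operatorname{tr}\big(\iota(g)^{\mathsf T}e^{-d\iota(Z)^{\mathsf T}}e^{-d\iota(Z)}\iota(g)\big)$$
is entire in $Z$, with real part at least $\psi(g)/2$ for small $Z$. Thus $f_s(\exp(-Z)g)$ is holomorphic on a fixed ball and is bounded there by $C_se^{-s\psi(g)/2}$. By Cauchy's estimates, its Taylor series in $Z$ converges in $\mathcal R(G)$ near $0$.

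As $s\to\infty$, the left $K$-invariant probability measures $c_se^{-s\psi}dg$ concentrate on $K$, and their tails are negligible against every exponential of $|g|$. Hence
$$\Pi(f_s)v\longrightarrow\int_K\chi(k)\pi(k)v\,dk=v .$$
Since $P_{\le t}f_s=f_s$, these vectors lie in $V_{\le t}\cap\Pi(\mathcal A(G))v$. This space is finite-dimensional, hence closed, so it contains $v$. ∎

## 6. Proof of the theorem

Let $E$ be an $\mathcal A(G)$-tempered globalization or an $F$-globalization, for example $H$. The map
$$\Phi:\mathcal A(G)^d\to E,\qquad\Phi(f)=\sum_j\Pi(f_j)v_j,$$
is continuous. In the first case this holds by definition. In the second it holds because each defining seminorm grows at most exponentially along orbits.

For $\xi\in\tilde V$ and $x\in G$,
$$\xi(\pi(x)\Phi(f))=\sum_j\int_Gf_j(g)\,\xi(\pi(xg)v_j)\,dg.\tag{6}$$
By (F2), the right side can be computed in $H$, and it converges absolutely. So $\Phi$ is equivariant, and as a map into $\tilde V^*$ it does not depend on $E$. Let $V^{\min}$ be its image, with the quotient topology. We prove that there are continuous inclusions of subspaces of $\tilde V^*$,
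$$V^{\min}\subset E^\omega\subset\mathcal V\subset V^{\min}.\tag{7}$$

**The first inclusion.** By Lemma 7(b), $\mathcal A(G)$ is analytic. So each continuous intertwiner $f\mapsto\Pi(f)v_j$ maps it continuously into $E^\omega$.

**The second inclusion.** Given $a$, take $r$ from Lemma 7(c), and then $R$ from Proposition 5. The formula $Tv=m_v|_{G_R}$ defines a continuous $K$-map $E\to L^2(G_R)^l$, where $K$ acts by right translation. For $v\in E(a)$ we have $P_nv\in V$, so its matrix coefficients are the same in $E$ and in $H$. Hence
$$\|P_nv\|\le Ce^{rn}\|P_nTv\|\le Ce^{-2rn}\sup_{|Z|\le a/2}\|T\gamma_v(Z)\| .$$
The supremum is a continuous seminorm on $E(a)$. Thus $E(a)\subset H_r$ continuously.

**The third inclusion.** Given $r$, take $R$ and $S$ from Corollary 6. By Lemma 8, choose $h_j\in\mathcal A(G)$ with $\Pi(h_j)v_j=v_j$. By Lemma 7(a), $g\mapsto L(g)h_j$ is continuous from $G_R$ into some Fréchet space $\mathcal R(G)(b)$. So
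$$\phi\mapsto\phi*h_j=\int_{G_R}\phi(g)L(g)h_j\,dg$$
is continuous from $L^2(G_R)$ to $\mathcal A(G)$. The map $v\mapsto((Sv)_j*h_j)_j$ is therefore continuous from $H_r$ to $\mathcal A(G)^d$. Computing in $H$, we find
$$\Phi\big(((Sv)_j*h_j)_j\big)=\sum_j\Pi((Sv)_j)\Pi(h_j)v_j=v .$$

This proves (7). Thus $V^{\min}=E^\omega=H^\omega=\mathcal V$ as topological vector spaces, and the $G$-actions agree because $\Phi$ is equivariant. Any $v\in V$ may be added to the list of generators, so this space is $\Pi(\mathcal A(G))V$. This proves (2) and (3), once we check (1) for $H^\omega$.

**Existence.** The representation $H^\omega$ is analytic by Lemma 7(b). Since $H^\omega=\mathcal V\subset H$, its space of $K$-finite vectors is $V$, and $V$ is dense. It remains to prove temperedness.

The maps $f\mapsto\Pi(f)v$ with $\|v\|\le1$ form an equicontinuous family of intertwiners $\mathcal R(G)\to H$. They are therefore equicontinuous from $\mathcal R(G)(a)$ to $H(a)$ for every $a$, and hence from $\mathcal A(G)$ to $H^\omega$. So $\mathcal A(G)\times H\to H^\omega$ is jointly continuous, and so is its restriction to $\mathcal A(G)\times H^\omega$. The identity $\Pi(f*f')=\Pi(f)\Pi(f')$ already holds on $H$.

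Finally, fix $v\in H^\omega$. The integral over $G_R$ exists in $H^\omega$ by Lemma 7(a). The tail
$$T_Rf=\int_{G\setminus G_R}f(g)\pi(g)v\,dg$$
defines a $K$-map $\mathcal R(G)\to H$. It satisfies $\|T_Rf\|\le e^{-R}p(f)$ for a continuous seminorm $p$ independent of $R$. For $f\in\mathcal R(G)(a)$, Lemma 7(c) gives $\|T_Rf\|_{r(a)}\le C_fe^{-R}$. So the integral converges to $\Pi(f)v$ in $\mathcal V=H^\omega$. The theorem is proved. ∎

**Remark on convergence.** The definition in [GKS] does not specify how the integral converges. Our proof of (2) uses convergence only through (6), so weak convergence would suffice there.

In (1), absolute convergence cannot be required. Let $SL_2(\mathbb R)$ act on densities on the circle, so that the $\pi(g)1$ are Poisson kernels. The seminorm $p(v)=\sum_{n\ge0}e^{\sqrt n}|\hat v(n)|$ is continuous on $C^\omega(S^1)$, and $p(\pi(g)1)\ge e^{c\psi(g)}$ for large $|g|$. This is not integrable against $e^{-s\psi}\in\mathcal A(G)$ when $s<c$.

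## 7. Two by-products

**Corollary 9** (Casselman–Wallach, in the form of [BK, Theorem 1.1]). *If $p_1,p_2$ are the norms of two Banach globalizations of $V$, then $p_1(v)\le Cp_2((1+\Omega)^\ell v)$ on $V$, for some $C$ and $\ell$.*

*Proof.* Let $(F,p)$ be a Banach globalization, let $t\ge\max(2,t_0)$, and let $v\in V_{\le t}$. For a fixed large $N$ we have $q_N\le Cp$. Proposition 4 with $\varepsilon=1/t$ gives $\|v\|\le Ct^Cp(v)$.

For the converse, choose $\eta\in F'$ of norm one with $\eta(v)=p(v)$, and put $\xi=\eta\circ P_{\le t}\in\tilde V_{\le t}$. For large $N$, the formula
$$\tilde q_N(\eta)^2=\sum_j\int_G|\eta(\pi(g^{-1})v_j)|^2e^{-N|g|}\,dg$$
defines a bounded $K$-invariant Hermitian seminorm on $F'$. Hence $\tilde q_N(\xi)\le\tilde q_N(\eta)\le C$. Proposition 4 for $H'$ gives $\|\xi\|\le Ct^C$, so $p(v)=\xi(v)\le Ct^C\|v\|$.

Thus $p_1\le C(1+n)^Cp_2$ on $P_nV$. By Weyl's dimension formula, the operator norms of $(1+\Omega)^{-\ell}P_n$ for $p_2$ are at most $C_\ell(1+n)^{C-2\ell}$. Summing over $n$, with $\ell$ large, proves the claim. ∎

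**Corollary 10** (Schmid's identity, with logarithmic radius). *We have $H^\omega=\Pi(C_c^\infty(G))V$, with the quotient topology from $C_c^\infty(G)^d$. As $r\to0$, the vectors of $H_r$ are obtained from test functions supported in $G_R$ with $R=O(\log(1/r))$.*

*Proof.* In Lemma 8, replace $e^{-s\psi}$ by nonnegative left $K$-invariant bump functions concentrating on $K$. This gives $h_j\in C_c^\infty(G)$, supported in $G_1$, with $\Pi(h_j)v_j=v_j$. As in §6, the map $v\mapsto((Sv)_j*h_j)_j$ is then a continuous lift of $H_r$ to test functions supported in $G_{R+1}$, with $R$ as in Corollary 6. Conversely, $\phi\mapsto\Pi(\phi)v$ is continuous from $C_c^\infty(G)$ to $H^\omega$ for $v\in V$, by Lemma 7(a). ∎

For comparison, [GKKS, Theorem 1.2] requires $(\log R)^2/R^2<cr$. The constants there depend only on $G$, whereas ours may depend on $V$.
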